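# Integrability of mixed products and dynamical couplings from integrability of the factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez proved that mixed products of Poisson spaces, and their couplings to generalized dynamical $r$-matrices, are integrable when certain extended Lie algebroids of the factors are integrable. For group actions we replace this by a hypothesis on the Poisson structures themselves. For holomorphic actions of a standard complex semisimple Poisson Lie group, which is not complete, a mixed product is integrable if and only if its factors are. We also obtain a necessary and sufficient condition in the dynamical case. Under a Hausdorff hypothesis, the sufficiency statements extend to every quasitriangular $r$-matrix on a complex simple Lie algebra. For the standard $r$-matrix of $\mathfrak{sl}_2(\mathbb R)$, by contrast, we construct two integrable factors whose mixed product is not integrable.

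## 1. Introduction

We work either in the real smooth category or in the holomorphic category. Manifolds are nonempty. Groupoids need not be Hausdorff unless we say so.

A Lie bialgebra is given by a Manin triple $(\mathfrak d,\mathfrak g,\mathfrak c)$, with $\mathfrak c\cong\mathfrak g^*$. Let $D,G,C$ be the simply connected groups. We omit the homomorphisms $G\to D$ and $C\to D$ from the notation and put
$$U=GC\subset D .$$
This is an open set. A *Poisson $G$-manifold* $(M,\pi_M,\rho)$ is a Poisson manifold with a Poisson action $\rho$ of the bialgebra that integrates to an action of $G$. Lu [Lu] attached to a Poisson action a Lie algebroid $A_M=T^*M\oplus(M\times\mathfrak g)$.

Suppose the bialgebra comes from a quasitriangular $r$-matrix $r=\sum_a x_a\otimes y_a$ with skew part $\Lambda$. We study two constructions.

* The *mixed product* [LM] of $M_1$ and $M_2$ is $M_1\times M_2$ with the Poisson structure
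$$\pi_1+\pi_2+\sum_a\rho_1(y_a)\wedge\rho_2(x_a).\tag{1}$$
The diagonal action is Poisson, so the construction can be iterated.

* Fix a basis $(u_i)$ of $\mathfrak g$. A *generalized dynamical $r$-matrix* on $(N,\pi_N)$ consists of vector fields $X_i$ and a map $r_N:N\to\wedge^2\mathfrak g$ such that $\mathcal R=\pi_N+\sum X_i\wedge u_i+r_N$ satisfies $[\mathcal R,\mathcal R]=[\Lambda,\Lambda]$ in the Lie algebroid $TN\times\mathfrak g$. It determines a Lie algebroid $A_N=T^*N\oplus(N\times\mathfrak g^*)$. Its *coupling* [Xu] with $M$ is $M\times N$ with the Poisson structure
$$\pi_M+\rho(\Lambda)+\pi_N-\sum_i\rho(u_i)\wedge X_i+\rho(r_N).\tag{2}$$

### Previous results

Mouquin [Mo] constructed local symplectic groupoids over mixed products. The best global result I know is due to Álvarez [A, Thm. 1.1], building on [ABC]: *if $A_{M_1}$ and $A_{M_2}$ are integrable, so is (1); if $A_M$ and $A_N$ are integrable, so is (2).* He also constructs the symplectic groupoids explicitly.

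These hypotheses concern the extended algebroids. When $G$ is complete, meaning $U=D$, integrability of $A_M$ follows from that of $\pi_M$ by [Lu, §8] and [FI, Thm. 1]. That construction needs global dressing actions. It does not apply to the main example, a complex semisimple group with its standard structure, where $D\setminus U$ is a nonempty divisor.

### New results

Call a Lie bialgebra **tame** if one of the following holds.

* **(T1)** It is complete.
* **(T2)** It is complex, $\mathfrak d$ is reductive, and $\mathfrak c$ is solvable.

For a complex bialgebra, all manifolds and actions are understood to be holomorphic. Condition (T2) holds for the standard structure on a complex semisimple $\mathfrak g$, with any Cartan twist, because then $\mathfrak d=\mathfrak g\oplus\mathfrak g$ and $\mathfrak c\subset\mathfrak b_+\oplus\mathfrak b_-$. It also holds for the Borel sub-bialgebras $\mathfrak b_\pm$.

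**Theorem A.** *Let $M$ be a Poisson $G$-manifold.*

1. *If the bialgebra is tame, then $A_M$ is integrable if and only if $\pi_M$ is.*
2. *Suppose the bialgebra is complex, and that either $\mathfrak d$ is reductive, or $\mathfrak g$ is semisimple and the structure is triangular. If $T^*M$ is integrated by a Hausdorff holomorphic Lie groupoid, then $A_M$ is integrable.*

Every bialgebra structure on a complex simple $\mathfrak g$ is either triangular or has double $\mathfrak g\oplus\mathfrak g$. So part 2 covers all of them, including all Belavin–Drinfeld structures.

**Theorem B.** *Let $r$ be quasitriangular and let $M_1,\dots,M_n$ be Poisson $G$-manifolds.*

1. *If the mixed product is integrable, so is every $\pi_{M_i}$.*
2. *If the bialgebra is tame, the mixed product is integrable if and only if every $\pi_{M_i}$ is.*
3. *For the bialgebras of Theorem A(2), the mixed product is integrable if every $\pi_{M_i}$ has a Hausdorff holomorphic integration.*

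**Theorem C.** *Let $r$ be quasitriangular and let $N$ carry a generalized dynamical $r$-matrix. If the bialgebra is tame, the following are equivalent:*

* *(i) $A_N$ is integrable;*
* *(ii) the coupling (2) is integrable for every Poisson $G$-manifold $M$ with $\pi_M$ integrable;*
* *(iii) the coupling is integrable for $M=G$, the Poisson Lie group acting on itself.*

*For the bialgebras of Theorem A(2), condition (i) implies that (2) is integrable whenever $\pi_M$ has a Hausdorff holomorphic integration.*

*For arbitrary $r$, condition (i) holds if $\pi_N^\sharp(T^*N)$ and the $X_i$ span $TN$ on a dense subset of $N$.*

The last statement applies to every classical dynamical $r$-matrix. It therefore removes the hypothesis $\pi_2(N)=0$ from [A, Cor. 3.1]. For a class of classical dynamical $r$-matrices, integrability of $A_N$ was already shown in [Li, §4].

**Theorem D.** *For the standard $r$-matrix of $\mathfrak{sl}_2(\mathbb R)$, there is a real-analytic Poisson $SL_2(\mathbb R)$-manifold $M$ such that $\pi_M$ is integrable but the mixed product of $M$ with $(\mathbb{RP}^1,0)$ is not. In particular, $A_M$ is not integrable.*

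Thus the equivalences in Theorems A and B fail for a real form of a group for which they hold. They also fail for infinitesimal actions (Remark 10). I do not know whether the Hausdorff hypothesis in Theorem A(2) is necessary.

Case (T1) of Theorem A(1) is the known result quoted above. The main new ingredient is Proposition 5. The obstructions to integrating $A_M$ are carried by 2-spheres that map to $D$, and we push these spheres off the divisor $D\setminus U$.

## 2. Preliminaries

### 2.1 The algebroids

We use the following facts from [A, §§1–2], where further references are given. Their proofs are local computations, valid in both categories. Lie algebras consist of right-invariant vector fields, and anchors are denoted by $\mathsf a$.

**(F1)** The anchor of $A_M$ is $\mathsf a(\alpha,u)=\pi_M^\sharp\alpha+\rho(u)$. The cotangent algebroid and the action algebroid $M\times\mathfrak g$ are subalgebroids. The map
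$$\varphi_M(\alpha,u)=u-\rho^*\alpha\in\mathfrak g\oplus\mathfrak c$$
is a morphism $A_M\to\mathfrak d$. Note that $T^*M=\varphi_M^{-1}(\mathfrak c)$.

**(F2)** In the quasitriangular case there is a splitting $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ in which $\mathfrak c$ is the graph of $\Lambda^\sharp$. The map $\iota(u,\xi)=(u,-\xi)$ is a Lie algebra automorphism that reverses the pairing. Put $b\alpha=\sum\alpha(X_i)u_i$. The anchor of $A_N$ is $\pi_N^\sharp\alpha-b^*\xi$, and $\varphi_N(\alpha,\xi)=(b\alpha+r_N^\sharp\xi,\xi)$ is a morphism $A_N\to\mathfrak d$.

**(F3)** The cotangent algebroid of (2) is isomorphic to
$$\{(a,a')\in A_M\times A_N:\ \varphi_M(a)=\iota\varphi_N(a')\}.$$

**(F4)** The algebroid $A_{M_1\times M_2}$ of a mixed product is a subalgebroid of $A_{M_1}\times A_{M_2}$. The maps
$$T^*M_1\to\mathfrak g,\quad\alpha\mapsto\sum_a\alpha(\rho_1y_a)x_a,\qquad\quad T^*M_2\to\mathfrak g,\quad\alpha\mapsto-\sum_a\alpha(\rho_2x_a)y_a$$
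are morphisms. In the notation of [A] they are the restrictions of $p_-\varphi_1$ and $p_+\varphi_2$.

**(F5)** For $X=M$ or $N$, the anchor, the projection to $T^*X$ and $\varphi_X$ together embed $A_X$ as a Dirac structure in $(TX\oplus T^*X)\times\mathfrak d$.

We say that a morphism $\varphi:A\to\mathfrak d$ has *Lagrangian isotropy* if the subalgebra
$$\mathfrak l_x=\varphi(\ker\mathsf a_x)$$
is Lagrangian for every $x$. This holds for $\varphi_M$ and $\varphi_N$: by (F5), $\mathfrak l_x$ is the reduction of a Lagrangian subspace along the coisotropic subspace $T_x^*X\oplus\mathfrak d$. Hence it also holds for $\iota\varphi_N$.

### 2.2 Periods

Let $E$ be a Lie algebroid. Let $\mathcal O_x$ be the leaf through $x$, and $K_x$ the simply connected group with Lie algebra $\ker\mathsf a_x$. Crainic and Fernandes [CF1, §3] define a monodromy homomorphism
$$\partial:\pi_2(\mathcal O_x,x)\to K_x,$$
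which is natural under morphisms of Lie algebroids.

Call $v\in\ker\mathsf a_x$ a *period* if $\exp v\in\operatorname{im}\partial$. Equivalently, the constant $E$-path $v$ is $E$-homotopic to the zero path. Morphisms send periods to periods. A *bad sequence* is a sequence of nonzero periods converging to a point of the zero section.

**Criterion** [CF1, Thm. 4.1]. *$E$ is integrable if and only if it has no bad sequence.*

In [CF1] only central $v$ are used. This makes no difference: in any integration a period exponentiates to a unit, and the groupoid exponential map is injective near each point of the zero section. By [LSX], a holomorphic Lie algebroid is integrable if and only if its underlying real algebroid is. So the criterion applies in both categories.

It follows that $E$ is integrable if it has a fibrewise injective morphism to an integrable algebroid. In particular, subalgebroids of integrable algebroids are integrable.

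Given a morphism $\psi:E\to\mathfrak h$ to a Lie algebra and an action of $\mathfrak h$ on $Z$, let $E\ltimes Z$ be the action algebroid. Its total space is $E\times Z$, and its anchor is $(\mathsf a(e),\psi(e)_Z)$.

**Lemma 1.** *Suppose the action integrates to an action of a Lie group $H$. If $(v_n)$ is a bad sequence of $E$, then for all large $n$ we have $\psi(v_n)=0$, and $(v_n,z)$ is a period of $E\ltimes Z$ for every $z$. Consequently $E$ is integrable if and only if $E\ltimes Z$ is.*

*Proof.* The $\psi(v_n)$ are periods of $\mathfrak h$, so $\exp\psi(v_n)=1$. They tend to $0$, so they vanish for large $n$.

For such $n$, take an $E$-homotopy from $v_n$ to zero. This is a morphism $\eta:T[0,1]^2\to E$ equal to $v_n\,dt$ on one side of the square and zero on the other three. The form $\psi\eta$ satisfies the Maurer–Cartan equation and vanishes along the boundary. Hence $\psi\eta=dh\,h^{-1}$ for a map $h:[0,1]^2\to H$ equal to $1$ on the boundary. Then $(\eta,h\cdot z)$ is a homotopy in $E\ltimes Z$ from $(v_n,z)$ to zero.

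Thus $E$ is integrable if $E\ltimes Z$ is. The converse holds because the projection $E\ltimes Z\to E$ is fibrewise injective. ∎

For a morphism $\varphi:A\to\mathfrak d$ we write $\widehat A=A\ltimes D$, where $D$ acts on itself by left translation. The isotropy algebras of $\widehat A$ are $\ker\mathsf a\cap\ker\varphi$. Right translations of $D$ are automorphisms of $\widehat A$.

**Corollary 2.** *If $\ker\mathsf a\cap\ker\varphi=0$ over a dense set, then $A$ is integrable.*

*Proof.* The anchor of $\widehat A$ is injective on a dense open set. Such algebroids are integrable by Debord's theorem [Deb]. Apply Lemma 1. ∎

## 3. Moving spheres off the divisor

In this section everything is complex. We have
$$U=\{d\in D:\ \mathfrak g\cap\operatorname{Ad}_d\mathfrak c=0\}.\tag{3}$$
Indeed, the right side is a union of open $(G,C)$ double cosets. It is connected, being the complement of a proper analytic subset. In particular $U$ is dense.

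In §§3.1–3.3 we assume that $\mathfrak d$ is reductive. Fix a Borel subalgebra $\mathfrak b\subset\mathfrak d$ with group $B$, and a Cartan subalgebra in $\mathfrak b$. Put $\mathfrak n=[\mathfrak b,\mathfrak b]=\mathfrak b^\perp$.

For a simple root $\alpha_i$, let $\mathfrak s_i\cong\mathfrak{sl}_2$ be the corresponding subalgebra. Let $\mathfrak q_i=\mathfrak b+\mathfrak s_i$ be the minimal parabolic, with group $Q_i$. Then $\mathfrak n_i=\mathfrak q_i^\perp$ is the sum of the positive root spaces other than that of $\alpha_i$. The quotient $\mathfrak q_i/\mathfrak n_i$ is a quadratic Lie algebra, the orthogonal sum of $\mathfrak s_i$ and its centre.

### 3.1 Lagrangian subalgebras

Part 2 of the next lemma can also be read off from the classification of Lagrangian subalgebras [Del]. We give a direct proof.

**Lemma 3.** *Let $\mathfrak l\subset\mathfrak d$ be a Lagrangian subalgebra.*

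1. *If $\mathfrak l+\mathfrak b=\mathfrak d$, then for each $i$ there is an element $e_i\in\mathfrak l\cap(f_i+\mathfrak n_i)$, where $f_i\in\mathfrak s_i$ is nilpotent and $f_i\notin\mathfrak b$.*
2. *We have $\mathfrak l+\operatorname{Ad}_d\mathfrak b=\mathfrak d$ for all $d$ in a dense open subset of $D$.*

*Proof.* The image $\bar{\mathfrak l}$ of $\mathfrak l\cap\mathfrak q_i$ in $\mathfrak q_i/\mathfrak n_i$ is a Lagrangian subalgebra. It cannot contain $\mathfrak s_i$, on which the form is nondegenerate. So it is solvable and lies in a Borel subalgebra of $\mathfrak q_i/\mathfrak n_i$.

Being Lagrangian, $\bar{\mathfrak l}$ contains the orthogonal of that Borel subalgebra. This orthogonal is a line $\mathbb Cf_i$ of nilpotent elements of $\mathfrak s_i$. It is the only such line in $\bar{\mathfrak l}$, because two of them generate $\mathfrak s_i$. Therefore
$$\operatorname{codim}(\mathfrak l+\mathfrak b)=\dim(\mathfrak l\cap\mathfrak n)=\dim(\mathfrak l\cap\mathfrak n_i)+\begin{cases}1,&f_i\in\mathfrak b,\\0,&f_i\notin\mathfrak b.\end{cases}\tag{4}$$
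This proves part 1.

Let $D^\circ$ be the dense open set where $\dim(\mathfrak l+\operatorname{Ad}_d\mathfrak b)$ is maximal. For $d\in D^\circ$, apply (4) to $\mathfrak l'=\operatorname{Ad}_d^{-1}\mathfrak l$. Replacing $d$ by $dq$ with $q\in Q_i$ preserves $\dim(\mathfrak l'\cap\mathfrak n_i)$ and conjugates $f_i$. Maximality therefore forces $f_i\notin\mathfrak b$, so $\mathfrak q_i\subset\mathfrak l'+\mathfrak b$.

Let $L$ be the connected subgroup with Lie algebra $\mathfrak l$. The tangent spaces of the double cosets $LdB$ form an involutive distribution of constant rank on $D^\circ$. We have just shown that it contains the left-invariant vector fields of $\mathfrak b$ and of every $\mathfrak q_i$. These subalgebras generate $\mathfrak d$, so the distribution is the whole tangent bundle. ∎

### 3.2 Equations for the divisor

Let $S$ be the spinor module of the Clifford algebra of $\mathfrak d$. The adjoint action lifts to an action of $D$ on $S$. We use two classical facts; see [Me].

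* **Cartan–Chevalley.** Sending a Lagrangian subspace $\mathfrak l$ to its line of pure spinors $\mathbb C\psi_{\mathfrak l}$ is an equivariant closed embedding into $\mathbb P(S)$. There is a bilinear form on $S$ such that $(\psi_{\mathfrak l},\psi_{\mathfrak l'})\ne0$ if and only if $\mathfrak l\cap\mathfrak l'=0$.
* **Kostant.** $S$ is a direct sum of copies of the irreducible module $V_\omega$, where $\omega$ is half the sum of the positive roots. The centre of $\mathfrak d$ acts trivially.

Pure spinors are used in a related way for the Gauss cell in [ABM].

**Lemma 4.** *Suppose $\mathfrak c\subset\mathfrak b$. Then $U=\{F_1\cdots F_k\ne0\}$ for functions $F_j(d)=\ell_j(d\,v_j)$ with the following properties. The vector $v_j$ is a highest weight vector of an irreducible module of highest weight $\lambda_j\neq0$, and $\ell_j$ is a linear form on that module. The centre of $\mathfrak d$ acts trivially on it, and $\sum_j\lambda_j=\omega$. The zero set $\Delta_j\subset D/B$ of $F_j$ is an irreducible hypersurface.*

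*Proof.* Since $\mathfrak c\subset\mathfrak b$ is Lagrangian, it contains $\mathfrak n$. So $B$ normalizes $\mathfrak c$. Hence $\psi_{\mathfrak c}$ is a highest weight vector, necessarily of weight $\omega$.

By (3), $U$ is the nonvanishing set of $F(d)=(\psi_{\mathfrak g},d\psi_{\mathfrak c})$. This function is a nonzero section of the line bundle on $D/B$ associated with $\omega$. Write its divisor as a sum of prime divisors $\Delta_j$. By the Borel–Weil theorem, each $\Delta_j$ is the divisor of a matrix coefficient $F_j$ of the stated form. Comparing line bundles gives $\sum\lambda_j=\omega$. ∎

### 3.3 The moving argument

We correct the functions $F_j$ one at a time, each along a single simple root. This is in the spirit of unitriangular factorization with parameters [Va] and of rank reduction for Gauss decompositions [SSV].

**Proposition 5.** *Suppose $\mathfrak c\subset\mathfrak b$. Let $L\subset D$ be a connected Lie subgroup whose Lie algebra $\mathfrak l$ is Lagrangian and satisfies $\mathfrak l+\mathfrak b=\mathfrak d$. Let $P$ be a connected complex manifold with a right $L$-action, and let $\Phi:P\to D$ be holomorphic and $L$-equivariant. Then for every $p\in\Phi^{-1}(U)$ the map*
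$$\pi_2(\Phi^{-1}(U),p)\to\pi_2(P,p)$$
*is surjective.*

*Proof.* Fix $j$. Let $\sigma:(S^2,*)\to(P,p)$ be a sphere on which $F_m\circ\Phi$ has no zero for $m<j$. By induction it suffices to deform $\sigma$, keeping the base point fixed, so that this also holds for $m=j$.

*Step 1: a flow that changes only $F_j$.* The weights $\lambda_m$ are dominant, and $\omega(\alpha_i^\vee)=1$ for all $i$. So there is an $i$ with $\lambda_j(\alpha_i^\vee)=1$ and $\lambda_m(\alpha_i^\vee)=0$ for $m\ne j$. Let $e=e_i\in\mathfrak l$ be given by Lemma 3(1).

The $\mathfrak q_i$-module generated by $v_m$ is annihilated by $\mathfrak n_i$. It is an irreducible $\mathfrak s_i$-module of dimension $\lambda_m(\alpha_i^\vee)+1$. Hence $ev_m=0$ for $m\ne j$, and $e^2v_j=0$. With $F'(d)=\ell_j(d\,ev_j)$ we get
$$F_m(d\exp te)=F_m(d)\quad(m\neq j),\qquad F_j(d\exp te)=F_j(d)+tF'(d).\tag{5}$$

*Step 2: common zeros have codimension at least two.* Since $f_i\notin\mathfrak b$, the vectors $v_j$ and $ev_j$ span the $\mathfrak q_i$-module generated by $v_j$. So $F_j(d)=F'(d)=0$ if and only if the whole projective line $dQ_i/B$ lies in $\Delta_j$.

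Let $Z\subset\Delta_j$ be the union of these lines; it is a closed subvariety. Every line $dQ_i/B$ meets $\Delta_j$, because $F_j$ restricts to a linear form on it. If $Z$ were equal to $\Delta_j$, every such line would therefore lie in $\Delta_j$, which is absurd. As $\Delta_j$ is irreducible, $Z$ has codimension at least two in $D/B$.

The map $P\to D/B$ induced by $\Phi$ is a submersion, by equivariance and because $\mathfrak l+\mathfrak b=\mathfrak d$. Hence the common zero set of
$$f=F_j\circ\Phi\quad\text{and}\quad f'=F'\circ\Phi$$
has complex codimension at least two in $P$.

*Step 3: general position.* If $f'\equiv0$, then $f$ has no zeros by Step 2, and we are done. Otherwise let $Y=\{f'=0\}$. Let $Y_0$ be the union of $\{f=f'=0\}$ and the singular locus of the reduced analytic set $Y$. Then $Y_0$ has real codimension at least four, and $Y\setminus Y_0$ is a submanifold of real codimension two.

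Perturb $\sigma$, keeping the base point fixed, so that on $S^2\setminus\{*\}$ it is smooth, misses $Y_0$, and is transverse to $Y\setminus Y_0$. A small enough perturbation preserves the nonvanishing of the earlier $F_m$.

Now $\sigma^{-1}(Y)$ is finite outside every neighbourhood of $*$, and $f\sigma\ne0$ on $\sigma^{-1}(Y)\cup\{*\}$. Cover this set by the interiors of finitely many disjoint closed discs on which $f\sigma\neq0$.

*Step 4: the deformation.* Choose a continuous logarithm of $f\sigma$ on each disc. Extend these to a continuous function $h:S^2\to\mathbb C$. Define $\tau=0$ on the discs and
$$\tau=\frac{\exp(h)-f\sigma}{f'\sigma}$$
outside their interiors. The two definitions agree on the boundary circles, so $\tau$ is continuous.

The maps $\sigma_s(z)=\sigma(z)\exp(s\tau(z)e)$, for $0\le s\le1$, form a based homotopy. By (5), $f\sigma_1=\exp(h)$ has no zero, and the other functions $F_m\Phi\sigma_s$ do not depend on $s$. ∎

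### 3.4 Degeneration to the tame case

**Lemma 6.** *For the bialgebras of Theorem A(2), the closure of $\{\operatorname{Ad}_g\mathfrak c:g\in G\}$ in the Grassmannian contains a subalgebra $\mathfrak c_0$ such that $(\mathfrak d,\mathfrak g,\mathfrak c_0)$ is a tame Manin triple.*

*Proof.* **Reductive double.** Let $W\subset S$ be the submodule generated by $\psi_{\mathfrak c}$, so that $W\cong V_\omega^{\oplus m}$. We claim that $m=1$.

By Lemma 3(2) we may choose $\mathfrak b$ with $\mathfrak b+\mathfrak c=\mathfrak d$. The subalgebra $\mathfrak c$ preserves the line $\mathbb C\psi_{\mathfrak c}$. By the Poincaré–Birkhoff–Witt theorem, $\psi_{\mathfrak c}$ therefore generates $W$ as a $\mathfrak b$-module. So $W/\mathfrak nW$ is a cyclic $\mathfrak b$-module. It has dimension $m$ and $\mathfrak b$ acts on it by scalars, so $m=1$.

By Borel's fixed point theorem, the closure of $D\cdot[\psi_{\mathfrak c}]$ in $\mathbb P(W)$ contains the orbit of the highest weight line. This orbit spans $W$, and the linear form $(\psi_{\mathfrak g},\cdot)$ is nonzero on $W$. So the orbit contains a pure spinor $\psi_{\mathfrak c_0}$ with $\mathfrak g\cap\mathfrak c_0=0$. As $GC$ is dense in $D$, the space $\mathfrak c_0$ is a limit of subalgebras $\operatorname{Ad}_g\mathfrak c$ with $g\in G$. In particular it is a subalgebra.

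Finally, $\mathfrak c_0$ is normalized by a Borel subalgebra. So it is a sum of root spaces and a subspace of the Cartan subalgebra. If it contained a negative root space, it would contain the opposite one, contradicting isotropy. Hence $\mathfrak c_0$ is solvable, and (T2) holds.

**Triangular structure on a semisimple $\mathfrak g$.** Here $\mathfrak d=\mathfrak g\ltimes\mathfrak g^*$ and $[\Lambda,\Lambda]=0$, and $\operatorname{Ad}_g\mathfrak c$ is the graph of $(\operatorname{Ad}_g\Lambda)^\sharp$.

Choose a Levi subalgebra $\mathfrak m$ of minimal dimension, possibly $\mathfrak g$ itself, such that the closure of $\operatorname{Ad}_G\Lambda$ contains some $\Lambda_0\in\wedge^2\mathfrak m$. Since $[\Lambda_0,\Lambda_0]=0$, the space $\mathfrak f=\Lambda_0^\sharp(\mathfrak g^*)$ is a subalgebra of $\mathfrak m$, and $\Lambda_0^{-1}$ is a nondegenerate 2-cocycle on it.

The algebra $\mathfrak f$ lies in no proper parabolic subalgebra of $\mathfrak m$. Otherwise a one-parameter subgroup would contract $\Lambda_0$ into the exterior square of a smaller Levi subalgebra.

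The ideal $[\mathfrak f,\operatorname{rad}\mathfrak f]$ consists of nilpotent elements. By [BT], the normalizer of a nonzero subalgebra of nilpotent elements lies in a proper parabolic. So this ideal vanishes and $\mathfrak f$ is reductive.

Any 2-cocycle on $\mathfrak f$ makes the centre orthogonal to $[\mathfrak f,\mathfrak f]$. On $[\mathfrak f,\mathfrak f]$ it has the form $\kappa(x,[\cdot,\cdot])$, with $\kappa$ the Killing form, and this is degenerate unless $[\mathfrak f,\mathfrak f]=0$. So $\mathfrak f$ is abelian and lies in a Borel subalgebra of $\mathfrak m$. That Borel subalgebra cannot be proper, so $\mathfrak m$ is a Cartan subalgebra.

Let $\mathfrak c_0$ be the graph of $\Lambda_0^\sharp$. For $\mu\in\mathfrak g^*$, the $\mathfrak g^*$-component of $\operatorname{Ad}_{\exp\mu}(\Lambda_0^\sharp\xi,\xi)$ is $\xi\pm\operatorname{ad}^*_{\Lambda_0^\sharp\xi}\mu$. Suppose it vanishes. Restricting to $\mathfrak m$ gives $\xi|_{\mathfrak m}=0$, hence $\Lambda_0^\sharp\xi=0$, hence $\xi=0$. Since $D=G\exp(\mathfrak g^*)$, equation (3) shows that (T1) holds. ∎

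## 4. Proof of Theorem A

Let $A$ be a Lie algebroid over $X$, and let $\varphi:A\to\mathfrak d$ have Lagrangian isotropy. Let $\Phi:X\times D\to D$ be the projection.

Let $v\in A_x$ be such that $(v,d)$ is a period of $\widehat A$ for all $d$. Call $g\in G$ **good for $v$** if the leaf of $\widehat A$ through $(x,g)$ contains a sphere $\sigma$, based at that point, with
$$\partial[\sigma]=\exp(v,g)\qquad\text{and}\qquad\Phi\sigma(S^2)\subset U .$$

**Proposition 7.** *For a tame bialgebra, the good elements are dense in $G$. For the bialgebras of Theorem A(2), they contain a nonempty open set.*

*Proof.* Under (T1) every $g$ is good.

Under (T2), choose $\mathfrak b\supset\mathfrak c$. The map $G\to D/B$ is a submersion, because $\mathfrak g+\mathfrak b=\mathfrak d$. By Lemma 3(2), the subalgebra $\mathfrak l=\operatorname{Ad}_g^{-1}\mathfrak l_x$ therefore satisfies $\mathfrak l+\mathfrak b=\mathfrak d$ for a dense set of $g\in G$.

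Fix such a $g$ and let $P$ be the leaf through $(x,g)$. It is an immersed complex submanifold, and it contains $(x,\exp(w)g)$ for all $w\in\mathfrak l_x$. Right translations permute the leaves, so the connected subgroup with Lie algebra $\mathfrak l$ preserves $P$. By Proposition 5, $g$ is good.

In the remaining case take $\mathfrak c_0$ from Lemma 6. Let $g$ be good with respect to $(\mathfrak d,\mathfrak g,\mathfrak c_0)$, with sphere $\sigma$. Consider the set of $k\in G$ such that
$$\mathfrak g\cap\operatorname{Ad}_{\Phi\sigma(z)}\operatorname{Ad}_k\mathfrak c=0\qquad\text{for all }z\in S^2 .$$
By compactness of $S^2$ and Lemma 6, this set is open and nonempty. For such $k$, right translation of $\sigma$ by $k$ shows that $gk$ is good. ∎

Now let $A=A_M$. The constant sections $u\in\mathfrak g$ have complete anchors, so their flows integrate to an action of $G$ on $A_M$ by automorphisms. The same sections of $\widehat A_M$ generate the action $g\cdot(a,d)=(g\cdot a,gd)$. This is an action by automorphisms of $\widehat A_M$ that preserves every leaf. In particular, $G$ preserves $\ker\mathsf a\cap\ker\varphi_M$, which is contained in $\ker\pi_M^\sharp\subset T^*M$.

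**Lemma 8.** *If $g$ is good for $v$, then $g^{-1}\cdot v$ is a period of $T^*M$.*

*Proof.* Acting by $g^{-1}$, we may assume $g=1$. We may also take $\sigma$ smooth.

Multiplication $G\times C\to U$ is a covering, since $U$ is a homogeneous space of $G\times C$ with discrete stabilizers. So $\Phi\sigma(z)=\gamma(z)c(z)$ for smooth based maps $\gamma:S^2\to G$ and $c:S^2\to C$. Put
$$\sigma'(z)=\gamma(z)^{-1}\cdot\sigma(z).$$
Since $\pi_2(G)=0$, the spheres $\sigma'$ and $\sigma$ are based homotopic in their leaf. Moreover $\Phi\sigma'=c$.

The image under $\sigma'$ of any smooth path in $S^2$ lifts to an $\widehat A_M$-path $a(t)$. The $D$-component of the anchor gives $\varphi_M(a(t))=\dot c\,c^{-1}\in\mathfrak c$. By (F1), $a(t)$ lies in the subalgebroid $T^*M\ltimes D$. So $\sigma'$ lies in a leaf of this subalgebroid. It is smooth as a map into that leaf, because leaves are initial submanifolds.

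The algebroids $T^*M\ltimes D$ and $\widehat A_M$ have the same isotropy algebras. By naturality, the equality $\partial[\sigma']=\exp(v,1)$ therefore holds in $T^*M\ltimes D$. Projecting to $T^*M$ finishes the proof. ∎

*Proof of Theorem A.* If $A_M$ is integrable, so is its subalgebroid $T^*M$. Suppose that $A_M$ is not integrable, and let $(v_n)$ be a bad sequence. By Lemma 1 we may assume that Proposition 7 applies to every $v_n$.

(1) Choose $g_n$ good for $v_n$, with $g_n\to1$. By Lemma 8, $(g_n^{-1}\cdot v_n)$ is a bad sequence of $T^*M$. So $\pi_M$ is not integrable.

(2) Let $\mathcal G$ be a Hausdorff holomorphic integration of $T^*M$, and let $x_n$ be the base point of $v_n$. Consider the holomorphic maps $G\to\mathcal G$ given by
$$g\mapsto\exp(g^{-1}\cdot v_n)\qquad\text{and}\qquad g\mapsto1_{g^{-1}x_n}.$$
By Proposition 7 and Lemma 8, they agree on a nonempty open set. Since $G$ is connected and $\mathcal G$ is Hausdorff, they agree everywhere. So $\exp v_n=1_{x_n}$ for all $n$. This contradicts the local injectivity of the exponential map along the zero section. ∎

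## 5. Proofs of Theorems B and C

*Proof of Theorem B.* For part 1 it suffices, by induction, to treat two factors. The projection $M_1\times M_2\to M_1$ is a Poisson submersion, so $\operatorname{pr}_1^*T^*M_1$ is a subalgebroid of $T^*(M_1\times M_2)$. By formula (1), it is the action algebroid $T^*M_1\ltimes M_2$ of the first morphism in (F4).

If the mixed product is integrable, so is this subalgebroid. Then $T^*M_1$ is integrable by Lemma 1. The argument for $M_2$ is the same.

Under the hypotheses on the factors in parts 2 and 3, Theorem A shows that every $A_{M_i}$ is integrable. By (F1) and (F4), the cotangent algebroid of the mixed product is a subalgebroid of $\prod_iA_{M_i}$. Hence it is integrable. ∎

**Remark 9.** There is a version without quasitriangularity. Let $\bar{\mathfrak d}$ be $\mathfrak d$ with the opposite pairing. Let $M$ be a Poisson $G$-manifold for $(\mathfrak d,\mathfrak g,\mathfrak c)$, and let $(M',\pi',\rho')$ be a Poisson $C$-manifold for $(\bar{\mathfrak d},\mathfrak c,\mathfrak g)$. With $(u^i)$ the basis of $\mathfrak c$ dual to $(u_i)$ in $\mathfrak d$, their mixed product [LM] is
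$$\pi_M+\pi'-\sum_i\rho(u_i)\wedge\rho'(u^i).$$
*If both triples are tame, this structure is integrable if and only if $\pi_M$ and $\pi'$ are.* This covers a compact Poisson Lie group with its dual, and a pair of opposite complex Borel subgroups.

To see this, note that the fibre product $A_M\times_{\mathfrak d}A_{M'}$ consists of the pairs $((\alpha,u),(\beta,w))$ with
$$u=\sum_i\beta(\rho'u^i)u_i,\qquad w=-\sum_i\alpha(\rho u_i)u^i .$$
By (F5) it projects isomorphically onto the graph of the bivector above. The projection preserves brackets because the diagonal of $\mathfrak d\times\bar{\mathfrak d}$ is isotropic. So the cotangent algebroid is a subalgebroid of $A_M\times A_{M'}$. The proof of Theorem B now applies, using the morphisms $T^*M\to\mathfrak c$ and $T^*M'\to\mathfrak g$ from (F1).

*Proof of Theorem C.* The implication (i)⇒(ii) and the Hausdorff statement follow from Theorem A and (F3).

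By (F2), $\ker\mathsf a\cap\ker\varphi_N$ is the annihilator of $\pi_N^\sharp(T^*N)+\operatorname{span}(X_i)$. So the last statement follows from Corollary 2.

For $M=G$, the morphism $\varphi_G$ is fibrewise bijective. So $A_G$ and $\pi_G$ are integrable, and (ii) implies (iii).

It remains to prove (iii)⇒(i). Since $\varphi_G$ is fibrewise bijective, $A_G$ is the action algebroid of an infinitesimal action $w\mapsto w_G$ of $\mathfrak d$ on $G$. Equip $A_N$ with the morphism $\varphi=\iota\varphi_N$. By (F3), the cotangent algebroid of the coupling is $A_N\ltimes G$. The action of $\mathfrak d$ on $G$ need not be complete, so Lemma 1 does not apply to it.

Let $\mathfrak d$ act on $G\times C$ by lifting the right-invariant vector fields $w^R$ through the covering $G\times C\to U$. We claim that the projection $G\times C\to G$ is $\mathfrak d$-equivariant.

The leaf of $\widehat A_G$ through $(1,1)$ has dimension $\dim\mathfrak d$. It is invariant under $G$. It is also invariant under right translation by $C$, because $\pi_G(1)=0$ gives $\mathfrak l_1=\mathfrak c$. So $(g,c)\mapsto(g,gc)$ is a local diffeomorphism into this leaf. The vector fields $(w_G,w^R)$ are tangent to the leaf, which proves the claim.

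We thus have morphisms
$$\widehat A_N|_{N\times U}\ \longleftarrow\ A_N\ltimes(G\times C)\ \longrightarrow\ A_N\ltimes G,$$
and the left one is a covering.

Suppose $A_N$ has a bad sequence $(v_n)$. By Lemma 1 and Proposition 7, for large $n$ there are $g_n$ good for $v_n$, with $g_n\to1$. The corresponding spheres lift through the covering. So $(v_n,(g_n,1))$ is a period of the middle algebroid. Hence $(v_n,g_n)$ is a bad sequence of $A_N\ltimes G$, and (iii) fails. ∎

## 6. Proof of Theorem D

Realize $\mathfrak{sl}_2(\mathbb R)$ by the vector fields $e_k=x^k\partial_x$, $k=0,1,2$, on $\mathbb{RP}^1$. With $H=2e_1$, $E=e_2$ and $F=-e_0$, take
$$r=e_0\otimes e_2-e_1\otimes e_1=-\bigl(\tfrac14H\otimes H+F\otimes E\bigr).$$
This is the standard $r$-matrix, with the sign used for flag varieties in [A].

The circle $R_1=(\mathbb{RP}^1,0)$ is a Poisson $SL_2(\mathbb R)$-manifold. The action is transitive, so $A_{R_1}$ is integrable by Corollary 2. By (F4), the iterated mixed product $R_n=(\mathbb{RP}^1)^n$ is integrable. Its bracket is
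$$\{x_i,x_j\}=x_i(x_i-x_j),\qquad i<j.\tag{6}$$

**Step 1: the leaves of $R_n$.** By (6), the closed hypersurfaces
$$x_1=0,\qquad x_i=x_{i+1}\ \ (1\le i<n),\qquad x_n=\infty\tag{7}$$
are Poisson submanifolds, and hence unions of leaves. For the last one, put $y=1/x_n$ and note that $\{x_i,y\}=x_iy(1-x_iy)$.

For $n=6$, the Pfaffian of (6) has degree six. It vanishes when $x_1=0$, and also when $x_i=x_{i+1}$, since two rows then coincide. It is nonzero, because only the matching $(12)(34)(56)$ contributes to the monomial $x_1^2x_3^2x_5^2$. So it is a nonzero constant multiple of $x_1\prod_{i=1}^5(x_i-x_{i+1})$.

Regard the Pfaffian as a section of $\wedge^6TR_6$, which has degree two in each factor. It then vanishes exactly on the hypersurfaces (7). Thus $R_6$ is symplectic away from (7).

**Step 2: two invariant open sets that no leaf of $R_5$ joins.** Use an angular coordinate $\theta\in\mathbb R/\mathbb Z$ on $\mathbb{RP}^1$, with $\theta=0$ at $x=0$ and $\theta=\frac12$ at $x=\infty$. On the open subset of $R_5$ where $x_i\ne x_{i+1}$ for all $i$, put
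$$w=\sum_{i=1}^4\langle\theta_{i+1}-\theta_i\rangle,$$
where $\langle\cdot\rangle$ denotes the representative in $(0,1)$.

Let $O_+=\{w<1\}$ and $O_-=\{w>3\}$. These are the configurations of five distinct points in positive and in negative cyclic order, respectively. They are open and $SL_2(\mathbb R)$-invariant.

Consider a leaf meeting $O_+$. By Step 1, $w$ is defined and continuous on the whole leaf. On the leaf, $\theta_1$ is either constantly $0$ or never $0$. Likewise $\theta_5$ is either constantly $\frac12$ or never $\frac12$. So each has a continuous real lift, any two of whose values differ by less than $1$.

The function $w$ differs from the difference of these lifts by a constant integer. Hence any two values of $w$ on the leaf differ by less than $2$, and the leaf does not meet $O_-$.

**Step 3: a leaf of $R_6$ that joins them.** Let $(a,w)$ run along the segment from $(0.9,\,0.9)$ to $(0.1,\,3.1)$. Set
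$$\theta_i=a+\frac{(i-1)w}{4}\quad(1\le i\le5),\qquad\theta_6=2a+w .$$
Then $\theta_1\in(0,1)$, all consecutive differences lie in $(0,1)$, and $\theta_6\in[2.7,\,3.3]$. So this path $\gamma:[0,1]\to R_6$ avoids (7). It lies in an open symplectic leaf and runs from $O_+\times R_1$ to $O_-\times R_1$.

**Step 4: the manifold $M$.** Let $Y=S^2\times\mathbb R$ be the Poisson manifold whose leaves $S^2\times\{t\}$ carry $1+t^2$ times the standard area form. This is Weinstein's nonintegrable example. Its isotropy algebras are $\mathbb R\,dt$, and its monodromy is the variation of symplectic area [CF2]:
$$\partial[S^2\times\{t\}]=\kappa\,t\,dt\qquad\text{for a constant }\kappa\ne0 .$$
Let the group act trivially on $Y$, and let $p_\pm$ be the poles of $S^2$. Define
$$M=\{(x,z,t)\in R_5\times Y:\ x\in O_+\text{ if }z=p_+,\ \text{ and }\ x\in O_-\text{ if }z=p_-\}.$$
This is an invariant open subset of the direct product $R_5\times Y$. So it is a real-analytic Poisson $SL_2(\mathbb R)$-manifold.

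**Step 5: $M$ is integrable.** A leaf of $M$ projects into a leaf of $R_5$. By Step 2, its projection to $S^2$ therefore misses a pole. So every sphere in a leaf of $M$ has degree zero over $S^2$.

By naturality of $\partial$, every period of $M$ then has the form $(v,0)$, with $v$ a period of $R_5$. Since $R_5$ has no bad sequence, neither does $M$.

**Step 6: the mixed product is not integrable.** The mixed product $M\times R_1$ is an open subset of $R_6\times Y$. Choose a smooth function $h:S^2\to[0,1]$ with $h(p_+)=0$ and $h(p_-)=1$. By Step 3, the sphere
$$\sigma_t(z)=(\gamma(h(z)),\,z,\,t)$$
lies in a leaf of $M\times R_1$. Take $p_+$ as base point.

The isotropy algebra at $\sigma_t(p_+)$ is $\mathbb R\,dt$, because $R_6$ is symplectic at $\gamma(0)$. Projecting to $Y$ gives $\partial[\sigma_t]=\kappa\,t\,dt$. Taking $t=1/n$ yields a bad sequence, converging to the zero covector at $\sigma_0(p_+)\in M\times R_1$.

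So $M\times R_1$ is not integrable. By (F4), $A_M$ is not integrable either. ∎

**Remark 10.** The hypothesis that the action integrates to $G$ is needed even for complete bialgebras. Take $\mathfrak g=\mathbb Re$ and $r=e\otimes e$. With $Y$ and $h$ as above, let
$$M=\{(u,z,t)\in\mathbb R\times Y:\ |u-h(z)|<\tfrac13\},$$
with the Poisson structure of $Y$ and $\rho(e)=\partial_u$. Every leaf misses a pole, so $M$ is integrable as in Step 5. The mixed product of $M$ with the translation action on $\mathbb R$ is open in the product of the symplectic plane and $Y$. The spheres $z\mapsto((h(z),0),z,t)$ show, as in Step 6, that it is not integrable.
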